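\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trop}{trop}

\title{Linking Prescribed Bodies in Polyhedral Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When lengths are measured in a polyhedral norm, rigidity is not a generic property. A rigid realization of a body-bar structure therefore says nothing about the same structure built from bodies of other shapes. In this paper we show that genericity is restored at the level of shapes: if some bodies can be positioned so that the structure is rigid, then so can any generic bodies.

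This gives a Tay-type theorem for prescribed bodies, valid for every polyhedral norm in every dimension $d$. Generic bodies can be translated into an infinitesimally rigid position if and only if the underlying multigraph contains $d$ edge-disjoint spanning trees. We prove the corresponding characterization of forced-symmetric rigidity for every group of isometries acting freely on the bodies and bars, including periodic frameworks with a fixed lattice. The proofs rest on a selection theorem for maxima of affine functions, which also shows that a tropical polynomial map with generic coefficients has an image of the expected dimension. For bar-joint frameworks we obtain a characterization only in the case of rigid pieces joined by a forest of bars.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{body-bar framework} is a collection of rigid bodies joined by bars of fixed length. Tay~\cite{tay} proved that a generic body-bar framework in Euclidean $d$-space is infinitesimally rigid exactly when its multigraph contains $\binom{d+1}{2}$ edge-disjoint spanning trees. The usual proof, due to White and Whiteley~\cite{ww}, has two steps. One first gives all bars of each tree the same special position, which splits the rigidity matrix into incidence matrices. One then observes that a single rigid realization makes all generic realizations rigid. The second step is what makes the theorem useful, since in practice the bodies and their attachment points are given.

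The second step fails when the unit ball of the norm is a polytope, as for the $\ell_1$ and $\ell_\infty$ norms. The rigidity matrix is then piecewise constant, and the same multigraph can have open sets of rigid realizations and open sets of flexible ones.

The following is known about these norms. Kitson and Power~\cite{kp} and Kitson~\cite{kitson} showed that a simple graph has an infinitesimally rigid bar-joint realization in a polyhedral plane if and only if it contains two edge-disjoint spanning trees. Clinch and Kitson~\cite{ck} showed that in the $\ell_\infty$ plane one can even prescribe the two trees. It is an open problem whether $d$ edge-disjoint spanning trees suffice in dimension $d\geq 3$, although Dewar and Kitson~\cite{dk} have characterized rigidity for many cylindrical norms in dimension three. Recently Esson, Kastis and Schulze~\cite{eks} proposed the study of forced-symmetric and forced-periodic rigidity in higher-dimensional polyhedral and $\ell_q$ spaces, pointing to Tanigawa's characterization~\cite{tanigawa} for Euclidean body-bar frameworks.

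In this paper we solve the body-bar case of this problem, for all polyhedral norms and with the bodies given in advance. If the attachment points could be chosen freely, the first step of the Euclidean proof would produce a rigid example. For given bodies only the translations remain at our disposal, and a given tree packing may not be realizable at all (Section~\ref{subsec:example}). Our main result (Theorem~\ref{thm:main}) says that the largest rank permitted by the counts is nevertheless attained for all generic bodies. Without symmetry it reads as follows.

\begin{quote}
\emph{In any $d$-dimensional polyhedral normed space, generic bodies joined according to a multigraph $G$ can be translated into an infinitesimally rigid position if and only if $G$ contains $d$ edge-disjoint spanning trees.}
\end{quote}

The main tool is a selection theorem (Theorem~\ref{thm:selection}). Suppose that from each of finitely many convex piecewise linear functions one can select a piece so that the gradients are linearly independent. Then one can make such a selection in which all the pieces are active at a common point. Its proof finds the tree packing and the translations together.

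In Section~\ref{sec:body} we describe the model, and in Section~\ref{sec:sym} we add symmetry. Section~\ref{sec:char} contains the selection theorem and the combinatorial characterizations. In Section~\ref{sec:joint} we apply them to bar-joint frameworks assembled from rigid pieces. We do not settle the general bar-joint problem. Finally, in Section~\ref{sec:further} we give an application to tropical geometry and explain what stands in the way of that problem.

\section{Body-bar frameworks}
\label{sec:body}

\subsection{Polyhedral norms}

Throughout the paper $\|\cdot\|$ is a norm on $\R^d$ whose unit ball is a polytope. For each facet of the unit ball take the linear functional that equals $1$ on it, and let $\cF$ be the set of these functionals. Then $\cF=-\cF$, the set $\cF$ spans the dual space of $\R^d$, and
\[
\|z\|=\max_{\varphi\in\cF}\varphi(z).
\]
We call $z\in\R^d$ \emph{regular} if the maximum is attained by only one functional, which we then denote by $\varphi_z$. Every $\varphi\in\cF$ arises in this way, as we may take $z$ in the relative interior of its facet. For the $\ell_\infty$ norm, $\cF$ consists of the coordinate functionals and their negatives. In this case we say that a regular $z$ has \emph{color} $k$ if its $k$-th coordinate is the largest in absolute value.

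Every isometry is affine, and its linear part permutes $\cF$. Hence there are only finitely many linear parts, and a rigid body can move continuously only by translation.

\subsection{Rigidity matrices}

Let $G$ be a finite multigraph with arbitrarily directed edges. Each vertex $v$ represents a body, which carries a finite set $J_v$ of \emph{joints}. Each edge $e=(u,v)$ represents a bar between a joint $e^-\in J_u$ and a joint $e^+\in J_v$. Let $J$ be the disjoint union of the sets $J_v$. The \emph{bar graph} is the multigraph on $J$ with an edge $e^-e^+$ for each $e\in E(G)$. In the standard body-bar model no two bars share a joint, so the bar graph is a matching. We assume only that \emph{the bar graph is a forest}.

A \emph{shape} is a map $p:J\to\R^d$, and a \emph{placement} is a map $x:V(G)\to\R^d$. In the framework $(G,p,x)$ the joint $j\in J_v$ lies at $x_v+p(j)$. Thus $p$ describes the bodies and $x$ translates them. As usual, bodies are allowed to overlap. The bar $e=(u,v)$ has the vector
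\[
z_e=x_u+p(e^-)-x_v-p(e^+),
\]
and the framework is \emph{well-positioned} if every $z_e$ is regular.

An \emph{infinitesimal motion} of a well-positioned framework is a map $m:V(G)\to\R^d$ such that
\begin{equation}
\label{eq:motion}
\varphi_{z_e}(m_u-m_v)=0\qquad\text{for all } e=(u,v)\in E(G).
\end{equation}
The matrix of this system is the \emph{rigidity matrix}. The framework is \emph{infinitesimally rigid} if it is well-positioned and all its infinitesimal motions are constant. Near a well-positioned placement the bar lengths are affine functions of $x$, so there infinitesimal and local rigidity agree.

For the $\ell_\infty$ norm, the bars of color $k$ constrain only the $k$-th coordinate of $m$. A well-positioned framework is therefore infinitesimally rigid if and only if each of the $d$ color classes contains a spanning tree, as observed for bar-joint frameworks in~\cite{kp}.

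\section{Symmetric body-bar frameworks}
\label{sec:sym}

\subsection{Gain graphs and orbit matrices}

Let $\Gamma$ be a group of isometries of $(\R^d,\|\cdot\|)$, and let $\tau(\gamma)$ be the linear part of $\gamma\in\Gamma$. The group may be infinite. For instance, a lattice of translations gives periodic frameworks with a fixed lattice. The trivial group gives the setting of Section~\ref{sec:body}.

A \emph{$\Gamma$-gain graph} $(H,\psi)$ is a finite directed multigraph $H$, possibly with loops, together with a label $\psi_e\in\Gamma$ for each edge. We write $V=V(H)$ and $E=E(H)$. We equip $H$ with joints, a shape $p$ and a placement $x$ as before, and we again assume that the bar graph of $H$ is a forest.

These data describe a framework with a body $(\gamma,v)$ for each $\gamma\in\Gamma$ and $v\in V$. For $j\in J_v$, this body has a joint $(\gamma,j)$ at $\gamma(x_v+p(j))$. For each $\gamma\in\Gamma$ and $e\in E$, a bar $(\gamma,e)$ joins $(\gamma,e^-)$ to $(\gamma\psi_e,e^+)$. For $e=(u,v)$, the vector of this bar is $\tau(\gamma)z_e$, where
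\begin{equation}
\label{eq:bar}
z_e=D_ex+c_e,\qquad D_ex=x_u-\tau(\psi_e)x_v,\qquad c_e=p(e^-)-\psi_e(p(e^+)).
\end{equation}
The linear map $D_e$ depends only on the gain graph, and the \emph{offset} $c_e\in\R^d$ does not depend on the placement. The framework is well-positioned if and only if $z_e$ is regular for all $e\in E$.

An infinitesimal motion is \emph{$\Gamma$-symmetric} if it gives the body $(\gamma,v)$ the velocity $\tau(\gamma)m_v$ for some $m:V\to\R^d$. Since $\varphi_{\tau(\gamma)z}=\varphi_z\circ\tau(\gamma)^{-1}$, the equations (\ref{eq:motion}) for such a motion reduce to
\begin{equation}
\label{eq:orbit}
\varphi_{z_e}(D_em)=0\qquad\text{for all } e\in E.
\end{equation}
We call the matrix of (\ref{eq:orbit}) the \emph{orbit matrix} and denote it by $O(p,x)$. A well-positioned framework is \emph{$\Gamma$-symmetrically rigid} if every $\Gamma$-symmetric infinitesimal motion gives all bodies the same velocity. Let $\kappa(\Gamma)$ be the dimension of the space of vectors fixed by $\tau(\Gamma)$. The constant $\Gamma$-symmetric motions form a space of this dimension, so the framework is $\Gamma$-symmetrically rigid if and only if
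\begin{equation}
\label{eq:rigid}
\rank O(p,x)=d|V|-\kappa(\Gamma).
\end{equation}

\subsection{Generic shapes}

Let $\K$ be the subfield of $\R$ generated by the coefficients of the functionals in $\cF$ and of the affine maps $\psi_e$. For the $\ell_\infty$ norm without symmetry, $\K=\mathbb{Q}$. A shape $p$ is \emph{generic} if $1$ and the $d|J|$ coordinates of $p$ are linearly independent over $\K$. As $\K$ is countable, almost every shape is generic.

The next lemma is the only place where the assumption on the bar graph is used.

\begin{lemma}
\label{lem:offsets}
The affine map $p\mapsto c=(c_e)_{e\in E}$ is onto $(\R^d)^E$. If $p$ is generic, then the $d|E|$ coordinates of $c$ are linearly independent over $\K$.
\end{lemma}

\begin{proof}
Given $c_e$, either one of $p(e^-)$ and $p(e^+)$ determines the other by (\ref{eq:bar}). So any $c$ is obtained by fixing $p$ at one joint of each tree of the bar graph and working outwards. It follows that a nonzero linear form in $c$ with coefficients in $\K$ is a nonconstant affine function of $p$ with coefficients in $\K$. Such a function does not vanish at a generic shape.
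\end{proof}

\subsection{Example}
\label{subsec:example}

Consider two bodies $u,v$ in three-dimensional $\ell_\infty$ space, without symmetry, joined by three bars. Suppose that the offsets are close to
\[
c_1=-w,\qquad c_2=0,\qquad c_3=w,\qquad\text{where } w=(8,4,2).
\]
Each bar is a spanning tree, and a well-positioned framework is infinitesimally rigid if and only if the three bars have different colors. If the bodies are moved far apart in a regular direction, then all bars have the same color. So there is an open set of flexible placements.

Moreover, no rigid placement gives the second bar color $1$. Suppose that $z_2$ has color $1$. If its first coordinate is positive, then $z_3=z_2+(c_3-c_2)$ is a sum of two vectors of color $1$ with positive first coordinates, and so has color $1$. If it is negative, then $z_1$ has color $1$ for the same reason.

Thus, for an open set of shapes, two of the six assignments of the trees to the colors cannot be realized. A proof for prescribed bodies cannot fix the assignment in advance.

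\section{Combinatorial characterizations}
\label{sec:char}

We prove the selection theorem in Section~\ref{subsec:selection} and derive the characterizations from it in Section~\ref{subsec:char}.

\subsection{Independent selections}
\label{subsec:selection}

Let $E$ be a finite set. For each $e\in E$ let $(a_{e,i})_{i\in A_e}$ be a nonempty finite family of linear forms on $\R^n$. A \emph{selection} on $I\subseteq E$ is a choice of an index $\sigma(e)\in A_e$ for each $e\in I$. It is \emph{independent} if the forms $a_{e,\sigma(e)}$, $e\in I$, are linearly independent. For $F\subseteq E$ put
\[
r(F)=\dim\operatorname{span}\{a_{e,i}\mid e\in F,\ i\in A_e\}.
\]
We use Rado's theorem~\cite{rado} in the following form (see also~\cite[Chapter 11]{oxley}).

\begin{theorem}[Rado]
\label{thm:rado}
A set $I\subseteq E$ has an independent selection if and only if $|F|\leq r(F)$ for all $F\subseteq I$. The largest size of such a set is $\min_{F\subseteq E}\{|E\setminus F|+r(F)\}$.
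\end{theorem}

Now let real constants $b_{e,i}$ be given, and put
\[
f_{e,i}(x)=a_{e,i}(x)+b_{e,i},\qquad f_e(x)=\max_{i\in A_e}f_{e,i}(x).
\]
An index $i\in A_e$ is \emph{active} at $x$ if $f_{e,i}(x)=f_e(x)$, and \emph{strictly active} if no other index in $A_e$ is active at $x$. A selection is (strictly) active at $x$ if all its indices are. In general, many selections are active nowhere.

In the following proof we minimize a distance over all selections and improve the minimizer by an exchange, as in B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{barany}. The difficulty here is that the exchange has to preserve independence.

\begin{theorem}
\label{thm:selection}
If $I\subseteq E$ has an independent selection, then for every choice of the constants $b_{e,i}$ there is an independent selection on $I$ that is active at some point of $\R^n$.
\end{theorem}

\begin{proof}
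For a selection $\sigma$ on $I$, define
\[
\Phi_\sigma(x)=\sum_{e\in I}\bigl(f_e(x)-f_{e,\sigma(e)}(x)\bigr)^2 .
\]
This function attains its minimum. Indeed, consider the set of all $s\in\R^I$ for which some $x$ satisfies $s_e\geq f_{e,i}(x)-f_{e,\sigma(e)}(x)$ for all $e\in I$ and $i\in A_e$. This set is a projection of a nonempty polyhedron, so it is closed, and it lies in the nonnegative orthant. Its point of least Euclidean norm gives a minimizer of $\Phi_\sigma$.

Since there are finitely many selections, we can choose an independent selection $\sigma$ and a point $x$ for which $\Phi_\sigma(x)$ is as small as possible. Put
\[
a_e=a_{e,\sigma(e)},\qquad s_e=f_e(x)-f_{e,\sigma(e)}(x),\qquad S=\{e\in I\mid s_e>0\}.
\]
We must show that $S$ is empty. Suppose that it is not. For $e\in S$, let $P_e$ be the convex hull of the forms $a_{e,i}$ for which $i$ is active at $x$.

\begin{claim}
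\label{claim:balance}
There are $g_e\in P_e$, $e\in S$, such that $\sum_{e\in S}s_eg_e=\sum_{e\in S}s_ea_e$.
\end{claim}

\begin{proof}
Otherwise the compact convex set $\sum_{e\in S}s_e(P_e-a_e)$ does not contain $0$. By separation there is $y\in\R^n$ with
\[
\delta:=\sum_{e\in S}s_e\Bigl(\max_{g\in P_e}g(y)-a_e(y)\Bigr)<0 .
\]
For $e\in S$ and small $t>0$ we have $f_e(x+ty)=f_e(x)+t\max_{g\in P_e}g(y)$. The terms of $\Phi_\sigma(x+ty)$ with $e\notin S$ are $O(t^2)$. Hence $\Phi_\sigma(x+ty)=\Phi_\sigma(x)+2\delta t+O(t^2)$, which contradicts the choice of $x$.
\end{proof}

As $\sigma$ is independent, for each $h\in S$ there is $y_h\in\R^n$ with $a_h(y_h)=1$ and $a_e(y_h)=0$ for all $e\in I\setminus\{h\}$. Consider the square matrix
\[
M=\bigl(g_e(y_h)\bigr)_{e,h\in S}.
\]
Evaluating the identity of Claim~\ref{claim:balance} at $y_h$ gives $\sum_{e\in S}s_eM_{e,h}=s_h$ for each $h\in S$. So $1$ is an eigenvalue of $M$, and the characteristic polynomial of $M$ is not $\lambda^{|S|}$. Up to sign, its lower coefficients are sums of principal minors. Therefore there is a nonempty set $T\subseteq S$ with
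\[
\det\bigl(g_e(y_h)\bigr)_{e,h\in T}\neq 0 .
\]
This determinant is linear in each $g_e$, and $g_e$ is a linear combination of forms with active indices. By expanding it we find, for each $e\in T$, an index $\sigma'(e)$ that is active at $x$, such that
\begin{equation}
\label{eq:minor}
\det\bigl(a_{e,\sigma'(e)}(y_h)\bigr)_{e,h\in T}\neq 0 .
\end{equation}
Put $\sigma'(e)=\sigma(e)$ for $e\in I\setminus T$.

The selection $\sigma'$ is independent. To see this, suppose that
\[
\sum_{e\in T}\mu_ea_{e,\sigma'(e)}+\sum_{e\in I\setminus T}\mu_ea_e=0 .
\]
The second sum vanishes at $y_h$ for every $h\in T$, so (\ref{eq:minor}) gives $\mu_e=0$ for $e\in T$. The independence of $\sigma$ then gives $\mu_e=0$ for $e\in I\setminus T$.

Finally, since the new indices are active at $x$,
\[
\Phi_{\sigma'}(x)=\Phi_\sigma(x)-\sum_{e\in T}s_e^2<\Phi_\sigma(x).
\]
This contradicts the choice of $\sigma$ and $x$.
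\end{proof}

To obtain well-positioned frameworks we need strictly active selections. The constants in our application are not independent of each other, so we let them depend on a parameter.

\begin{proposition}
\label{prop:strict}
Let $\K$ be a subfield of $\R$, and let $c\in\R^N$ have coordinates that are linearly independent over $\K$. Suppose that $b_{e,i}=\beta_{e,i}(c)$, where all $a_{e,i}$ and $\beta_{e,i}$ are linear forms with coefficients in $\K$. Let $I\subseteq E$, and suppose that for every selection $\sigma$ on $I$ there is $w\in\R^N$ with
\begin{equation}
\label{eq:push}
\beta_{e,\sigma(e)}(w)>\beta_{e,i}(w)\qquad\text{for all } e\in I \text{ and } i\in A_e\setminus\{\sigma(e)\}.
\end{equation}
If $I$ has an independent selection, then it has an independent selection that is strictly active on a nonempty open subset of $\R^n$.
\end{proposition}

\begin{proof}
Let $\sigma$ be given by Theorem~\ref{thm:selection}. Let $C$ be the set of all $c'\in\R^N$ for which $\sigma$ is active at some point when the constants are $\beta_{e,i}(c')$. Then $c\in C$, and $C$ is a coordinate projection of a polyhedral cone defined over $\K$. By Fourier--Motzkin elimination, $C$ is given by finitely many inequalities $\ell(c')\geq 0$, where each $\ell$ is a nonzero linear form with coefficients in $\K$. None of these forms vanishes at $c$, so $c$ is an interior point of $C$.

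Take $w$ as in (\ref{eq:push}) and $\varepsilon>0$ with $c-\varepsilon w\in C$. Let $x$ be a point at which $\sigma$ is active for the parameter $c-\varepsilon w$. By (\ref{eq:push}), $\sigma$ is strictly active at $x$ for the parameter $c$, and hence also in a neighborhood of $x$.
\end{proof}

\subsection{The characterizations}
\label{subsec:char}

We return to a $\Gamma$-gain graph $(H,\psi)$. The \emph{gain} of a walk is the product of the labels along it, where an edge traversed backwards contributes the inverse of its label. Let $X\subseteq E$ be a nonempty connected edge set with vertex set $V(X)$, and let $v\in V(X)$. We write $\kappa(X)$ for the dimension of the space of vectors fixed by the linear parts of the gains of all closed walks in $X$ at $v$. A different choice of $v$ conjugates these gains, so $\kappa(X)$ does not depend on $v$. Define
\begin{equation}
\label{eq:rho}
\rho(H,\psi)=\min_{F\subseteq E}\Bigl\{|E\setminus F|+\sum_{X}\bigl(d|V(X)|-\kappa(X)\bigr)\Bigr\},
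\end{equation}
where $X$ runs over the connected components of $F$.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a group of isometries of a $d$-dimensional polyhedral normed space, let $(H,\psi)$ be a $\Gamma$-gain graph whose bar graph is a forest, and let $p$ be a generic shape. Then the maximum of $\rank O(p,x)$ over all well-positioned placements $x$ equals $\rho(H,\psi)$. Moreover, the following are equivalent:
\begin{description}
\item[(i)] some shape has a $\Gamma$-symmetrically rigid placement;
\item[(ii)] the shape $p$ has a nonempty open set of $\Gamma$-symmetrically rigid placements;
\item[(iii)] there is $I\subseteq E$ with $|I|=d|V|-\kappa(\Gamma)$ such that
\[
|X|\leq d|V(X)|-\kappa(X)\qquad\text{for every nonempty connected } X\subseteq I .
\]
\end{description}
\end{theorem}

\begin{proof}
We apply Section~\ref{subsec:selection} on the space $(\R^d)^V$, with
\[
A_e=\cF,\qquad a_{e,\varphi}=\varphi\circ D_e,\qquad \beta_{e,\varphi}(c)=\varphi(c_e).
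\]
By (\ref{eq:bar}), $f_{e,\varphi}(x)=\varphi(z_e)$, and $f_e(x)$ is the length of the bar $e$.

We first compute $r(F)$. As $\cF$ spans the dual space of $\R^d$, the number $r(F)$ is the codimension of the space of all $m$ with $m_u=\tau(\psi_e)m_v$ for every $e=(u,v)\in F$. On a component $X$ of $F$, such an $m$ is determined by its value at one vertex. A value extends to $V(X)$ if and only if it is fixed by the linear part of the gain of every closed walk in $X$ at that vertex. Hence
\begin{equation}
\label{eq:r}
r(F)=\sum_X\bigl(d|V(X)|-\kappa(X)\bigr).
\end{equation}
By Theorem~\ref{thm:rado}, a set $I$ has an independent selection if and only if it satisfies the inequalities in \textbf{(iii)}, and the largest size of such a set is $\rho(H,\psi)$.

For any shape and any well-positioned placement, linearly independent rows of the orbit matrix form an independent selection. So the rank is at most $\rho(H,\psi)$. Together with (\ref{eq:rigid}), the same observation shows that \textbf{(i)} implies \textbf{(iii)}.

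Conversely, let $I$ have an independent selection. We check the hypotheses of Proposition~\ref{prop:strict}. The coordinates of $c$ are linearly independent over $\K$ by Lemma~\ref{lem:offsets}. For (\ref{eq:push}), let $w_e$ be a regular vector with $\varphi_{w_e}=\sigma(e)$ for each $e\in I$. We obtain an independent selection $\sigma$ on $I$ and a nonempty open set $U$ of placements on which $z_e$ is regular and $\varphi_{z_e}=\sigma(e)$ for all $e\in I$.

It remains to make the other bars regular. For $e\in E$ and distinct $\varphi,\varphi'\in\cF$, the affine function $x\mapsto(\varphi-\varphi')(D_ex+c_e)$ has a nonzero constant term, by Lemma~\ref{lem:offsets}. Its zero set is therefore empty or a hyperplane. Removing these finitely many sets from $U$ leaves a nonempty open set of well-positioned placements, and for each of them the rows of $O(p,x)$ indexed by $I$ are linearly independent.

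Taking $|I|=\rho(H,\psi)$ proves the rank formula. Taking $I$ as in \textbf{(iii)} shows that \textbf{(iii)} implies \textbf{(ii)}, since the rank never exceeds $d|V|-\kappa(\Gamma)$. Clearly \textbf{(ii)} implies \textbf{(i)}.
\end{proof}

For special groups the counts turn into packing conditions. We use the matroid union theorem~\cite[Chapter 11]{oxley}: if matroids on $E$ have rank functions $r_1,\dots,r_d$, then the largest size of a union of independent sets, one from each matroid, is
\begin{equation}
\label{eq:union}
\min_{F\subseteq E}\Bigl\{|E\setminus F|+\sum_{k=1}^d r_k(F)\Bigr\}.
\end{equation}

\begin{corollary}
\label{cor:tay}
Let $G$ be a multigraph whose bar graph is a forest, and let $p$ be a generic shape in a $d$-dimensional polyhedral normed space. Then $(G,p,x)$ is infinitesimally rigid for some placement $x$ if and only if $G$ contains $d$ edge-disjoint spanning trees.
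\end{corollary}

\begin{proof}
For the trivial group, $\kappa(\Gamma)=\kappa(X)=d$, so (\ref{eq:r}) is $d$ times the rank function of the graphic matroid. Now compare (\ref{eq:rho}) with (\ref{eq:union}).
\end{proof}

Next suppose that $\tau(\Gamma)$ is isomorphic to $\mathbb{Z}/2\mathbb{Z}\times\dots\times\mathbb{Z}/2\mathbb{Z}$. In a suitable basis, $\tau(\gamma)$ is diagonal with entries $\chi_1(\gamma),\dots,\chi_d(\gamma)\in\{1,-1\}$. As Schulze and Tanigawa~\cite{st} did for Euclidean body-bar frameworks, we attach a signed graph to each of these characters. A cycle is \emph{$k$-negative} if $\chi_k$ takes the value $-1$ on its gain.

\begin{corollary}
\label{cor:signed}
For such a group, the conditions of Theorem~\ref{thm:main} hold if and only if $H$ has edge-disjoint spanning subgraphs $H_1,\dots,H_d$ with the following properties. If $\chi_k$ is trivial, then $H_k$ is a tree. Otherwise each component of $H_k$ has a unique cycle, and this cycle is $k$-negative.
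\end{corollary}

\begin{proof}
In the $k$-th signed-graphic matroid, an edge set is independent when each of its components is a tree or has a unique cycle, this cycle being $k$-negative. A connected set $X$ has rank $|V(X)|$ if it contains a $k$-negative cycle, and rank $|V(X)|-1$ otherwise~\cite{oxley}. Since $\kappa(X)$ is the number of indices $k$ for which $X$ has no $k$-negative cycle, (\ref{eq:r}) is the sum of these $d$ rank functions. By (\ref{eq:union}), $\rho(H,\psi)$ is the rank of the union of these matroids.

The $k$-th matroid has rank at most $|V|-1$ if $\chi_k$ is trivial, and at most $|V|$ otherwise. These bounds add up to $d|V|-\kappa(\Gamma)$, and the independent sets that attain them are the subgraphs in the statement.
\end{proof}

The same counts apply to the $\ell_q$ norms with $1<q<\infty$ and $q\neq2$, where no selection theorem is needed. There the row of $e$ is a multiple of $\langle\theta(z_e),D_e(\cdot)\rangle$, where $\theta$ applies $t\mapsto\operatorname{sign}(t)|t|^{q-1}$ to each coordinate. By Theorem~\ref{thm:rado}, some minor of size $\rho(H,\psi)$ is a nonzero polynomial in the vectors $\theta(z_e)$, and all larger minors vanish. The map $\theta$ is a diffeomorphism away from the coordinate hyperplanes. So, by Lemma~\ref{lem:offsets}, for any fixed placement the rank is $\rho(H,\psi)$ for almost every shape.

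\subsection{Examples}

For the two bodies of Section~\ref{subsec:example}, Corollary~\ref{cor:tay} guarantees that one of the four remaining assignments of colors can be realized. Indeed, for $x_u-x_v=(8,10,9)$ the bar vectors are close to
\[
z_1=(0,6,7),\qquad z_2=(8,10,9),\qquad z_3=(16,14,11).
\]
They have colors $3$, $2$ and $1$, so the framework is infinitesimally rigid.

For a symmetric example in the same space, let $\Gamma=\{\mathrm{id},\gamma\}$, and let $H$ consist of one vertex and some loops labeled $\gamma$. If $\gamma$ is the reflection $\operatorname{diag}(1,1,-1)$, then only $\chi_3$ is nontrivial. By Corollary~\ref{cor:signed} one loop suffices. It is enough to move the body away from the mirror until the bar has color $3$.

If $\gamma$ is the half-turn $\operatorname{diag}(1,-1,-1)$, then two loops are needed, and they must have colors $2$ and $3$. Translations do not affect the first coordinates of the bar vectors, and they change the other coordinates of both bars by the same amounts. Corollary~\ref{cor:signed} shows that this freedom suffices for every generic body.

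\section{Bar-joint frameworks}
\label{sec:joint}

A \emph{bar-joint framework} consists of a simple graph $G$ and a map $p:V(G)\to\R^d$. Its bar vectors are $z_e=p(u)-p(v)$ for $e=uv$. Infinitesimal motions and infinitesimal rigidity are defined by (\ref{eq:motion}) as before. We call $G$ \emph{rigid} if it has an infinitesimally rigid framework in the given polyhedral normed space. In particular, a single vertex is rigid.

In Euclidean space a rigid subgraph can simply be treated as a body. For a polyhedral norm this needs justification, because the subgraph is rigid only for certain positions of its vertices, and these positions may not suit the rest of the graph. Corollary~\ref{cor:tay} supplies the justification.

Let $V_1,\dots,V_n$ be a partition of $V(G)$. Let $E_0$ be the set of edges between different parts, and let $G_0$ be the multigraph on $\{1,\dots,n\}$ with edge set $E_0$ obtained by contracting the parts. For a partition $\mathcal{Q}$ of $\{1,\dots,n\}$, let $E_0(\mathcal{Q})$ be the set of edges that join different classes of $\mathcal{Q}$.

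\begin{theorem}
\label{thm:joint}
Suppose that each $V_i$ induces a rigid subgraph of $G$. If, for every partition $\mathcal{Q}$, the set $E_0(\mathcal{Q})$ contains a forest of $G$ with $d(|\mathcal{Q}|-1)$ edges, then $G$ is rigid. If $E_0$ is itself a forest of $G$, then $G$ is rigid if and only if $G_0$ contains $d$ edge-disjoint spanning trees.
\end{theorem}

\begin{proof}
Let $r_1$ be the rank function of the graphic matroid of $G$ restricted to $E_0$, and let $r_2$ be the rank function of the union of $d$ copies of the graphic matroid of $G_0$. Let $F\subseteq E_0$. By (\ref{eq:union}) there is $F'\subseteq F$ with
\[
r_2(F)=|F\setminus F'|+d(n-|\mathcal{Q}|),
\]
where $\mathcal{Q}$ is the partition of $\{1,\dots,n\}$ into the components of the spanning subgraph of $G_0$ with edge set $F'$. As $E_0(\mathcal{Q})$ is disjoint from $F'$,
\[
r_1(E_0\setminus F)+|F\setminus F'|\geq r_1(E_0(\mathcal{Q}))\geq d(|\mathcal{Q}|-1).
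\]
Hence $r_1(E_0\setminus F)+r_2(F)\geq d(n-1)$ for every $F$. By the matroid intersection theorem~\cite[Chapter 11]{oxley}, the minimum of the left-hand side is the largest size of a common independent set. So there is $B\subseteq E_0$ that is a forest in $G$ and a union of $d$ edge-disjoint spanning trees in $G_0$.

Choose $p:V(G)\to\R^d$ so that the framework induced on each $V_i$ is infinitesimally rigid. This is an open condition, so we may take $p$ to be generic. Regard the sets $V_i$ as bodies of shape $p$, joined by the bars in $B$. By Corollary~\ref{cor:tay} and Theorem~\ref{thm:main}, there is a nonempty open set of infinitesimally rigid placements. Avoiding finitely many hyperplanes, we choose one in which the bars in $E_0\setminus B$ are also regular.

Translating the parts does not change the bar vectors inside them. So every infinitesimal motion of the resulting bar-joint framework is constant on each $V_i$, and the bars in $B$ then force it to be constant. Thus $G$ is rigid.

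Now let $E_0$ be a forest. If $G_0$ has $d$ edge-disjoint spanning trees, then $|E_0(\mathcal{Q})|\geq d(|\mathcal{Q}|-1)$ for every $\mathcal{Q}$, and the first part applies. Conversely, an infinitesimally rigid framework of $G$ stays infinitesimally rigid when the parts are regarded as bodies. So $G_0$ has $d$ edge-disjoint spanning trees by Theorem~\ref{thm:main} and Corollary~\ref{cor:tay}.
\end{proof}

\begin{corollary}
Let $G$ be a $2d$-connected graph whose vertex set can be partitioned into sets of size at least two that induce rigid subgraphs. Then $G$ is rigid.
\end{corollary}

\begin{proof}
A rigid simple graph on $t\geq2$ vertices has at least $d(t-1)$ edges, so $t\geq 2d$. Let $|\mathcal{Q}|\geq2$, and let $U$ be the union of the parts in one class of $\mathcal{Q}$. At least $2d$ vertices of $U$ have a neighbor outside $U$, since otherwise these vertices would separate $G$. So $E_0(\mathcal{Q})$ covers at least $2d|\mathcal{Q}|$ vertices, and it therefore contains a forest with $d|\mathcal{Q}|$ edges. Now apply Theorem~\ref{thm:joint}.
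\end{proof}

\section{Further work and applications}
\label{sec:further}

The selection theorem does not refer to norms, and it has a consequence in tropical geometry. Let $g=(g_1,\dots,g_m)$ be a tuple of nonzero Laurent polynomials in $n$ variables over an algebraically closed field with a real valuation, and let $Y$ be the Zariski closure of the image of $g$. The map $\trop(g):\R^n\to\R^m$ is obtained by replacing sums by minima, products by sums, and coefficients by their valuations. Its image lies in the tropicalization of $Y$, and hence has dimension at most $\dim Y$. This inequality underlies Draisma's bound for secant dimensions~\cite[Section 4]{draisma}. For linear maps, the dimension of the image is the tropical rank of the coefficient matrix~\cite{dss}. Our method shows that the inequality is an equality for generic valuations, whatever the supports are.

\begin{theorem}
If the valuations of the nonzero coefficients of $g_1,\dots,g_m$ are linearly independent over $\mathbb{Q}$, then the image of $\trop(g)$ has dimension $\dim Y$.
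\end{theorem}

\begin{proof}
Let $E=\{1,\dots,m\}$. Then $-\trop(g_e)$ is a maximum of affine functions, one for each monomial of $g_e$. Let $\rho$ be the largest size of a set with an independent selection. We apply Proposition~\ref{prop:strict} with $\K=\mathbb{Q}$ and with each constant as a separate coordinate of $c$, so that (\ref{eq:push}) is clear. It gives an open set on which $\trop(g)$ is affine of rank at least $\rho$.

It remains to show that $\dim Y\leq\rho$. For $F\subseteq E$, the monomials of the polynomials $g_e$, $e\in F$, generate a field of transcendence degree $r(F)$. So $\dim Y\leq|E\setminus F|+r(F)$, and Theorem~\ref{thm:rado} completes the proof.
\end{proof}

Genericity cannot be dropped here. The graph $K_{3,3}$ is a union of two forests, so the nine functions $\max(s_i+t_j,\,s'_i+t'_j)$, $1\leq i,j\leq3$, have an independent selection. Up to sign they tropicalize the usual parametrization of the $3\times3$ matrices of rank at most two, which form a variety of dimension $8$. So no independent selection is strictly active anywhere.

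This example also shows why our argument does not settle the bar-joint problem. For a bar-joint framework all offsets are zero. Theorem~\ref{thm:selection} still applies, but it is satisfied by placing all joints at one point. One would need further properties of the norm to exclude degeneracies like the one above. A natural first step is to allow some cycles in the bar graph in Theorem~\ref{thm:main}.

Two other questions remain. The proof of Theorem~\ref{thm:selection} gives a finite procedure, in which one alternately solves a convex quadratic program and exchanges the indices on a nonsingular principal submatrix. We have no polynomial bound on the number of rounds. Also, in the symmetric case we have treated only motions that preserve the symmetry. To exclude all motions, a single choice of facets has to serve every irreducible representation of $\Gamma$ at once, and our exchange step controls only one matrix.

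\begin{thebibliography}{99}

\bibitem{barany}
I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Mathematics \textbf{40} (1982), 141--152.

\bibitem{ck}
K.~Clinch and D.~Kitson, \emph{Constructing isostatic frameworks for the $\ell^\infty$ plane}, arXiv:1807.01050, 2018.

\bibitem{dss}
M.~Develin, F.~Santos and B.~Sturmfels, \emph{On the rank of a tropical matrix}, in Combinatorial and Computational Geometry, MSRI Publications \textbf{52}, Cambridge University Press, 2005, 213--242.

\bibitem{dk}
S.~Dewar and D.~Kitson, \emph{Rigid graphs in cylindrical normed spaces}, arXiv:2305.08421, 2023.

\bibitem{draisma}
J.~Draisma, \emph{A tropical approach to secant dimensions}, Journal of Pure and Applied Algebra \textbf{212} (2008), 349--363.

\bibitem{eks}
J.~Esson, E.~Kastis and B.~Schulze, \emph{Non-Euclidean crystallographic rigidity}, arXiv:2510.08128, 2025.

\bibitem{kitson}
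D.~Kitson, \emph{Finite and infinitesimal rigidity with polyhedral norms}, Discrete \& Computational Geometry \textbf{54} (2015), 390--411.

\bibitem{kp}
D.~Kitson and S.~C.~Power, \emph{Infinitesimal rigidity for non-Euclidean bar-joint frameworks}, Bulletin of the London Mathematical Society \textbf{46} (2014), 685--697.

\bibitem{oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd edition, Oxford University Press, 2011.

\bibitem{rado}
R.~Rado, \emph{A theorem on independence relations}, Quarterly Journal of Mathematics \textbf{13} (1942), 83--89.

\bibitem{st}
B.~Schulze and S.~Tanigawa, \emph{Linking rigid bodies symmetrically}, European Journal of Combinatorics \textbf{42} (2014), 145--166.

\bibitem{tanigawa}
S.~Tanigawa, \emph{Matroids of gain graphs in applied discrete geometry}, Transactions of the American Mathematical Society \textbf{367} (2015), 8597--8641.

\bibitem{tay}
T.-S.~Tay, \emph{Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space}, Journal of Combinatorial Theory, Series B \textbf{36} (1984), 95--112.

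\bibitem{ww}
N.~White and W.~Whiteley, \emph{The algebraic geometry of motions of bar-and-body frameworks}, SIAM Journal on Algebraic and Discrete Methods \textbf{8} (1987), 1--32.

\end{thebibliography}
\end{document}
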